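# One Singlet Is Enough for Spontaneous $CP$ Violation in Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which supersymmetric Higgs sectors made of doublets and singlets, with a cubic superpotential, can break $CP$ spontaneously at tree level. Two singlets have been thought necessary. We prove that one is enough if and only if there are at least three doublets. For four doublets and one singlet we find an absolute minimum in closed form, which can produce any CKM matrix. We also show that with one singlet and any number of doublets, $CP$ violation forces two neutral scalars to lie below $3\Lambda v$, where $\Lambda$ is the largest coupling and $v=174$ GeV. With two singlets there is no such bound.

## 1 Introduction

Supersymmetric (SUSY) models contain many phases, most of them tightly limited by electric dipole moments. One way to control them is to make the Lagrangian $CP$ invariant and let vacuum expectation values (VEVs) break the symmetry [1]. One then has to know which Higgs sectors admit spontaneous $CP$ violation (SCPV).

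Romão [2] showed that two doublets and one singlet (the 2D1S model) do not, if the superpotential is cubic. Dimensionful singlet couplings evade his theorem [3,4], but bring back the $\mu$ problem. Masip and Rašin excluded four doublets [5]. In Ref. [6] they also treated sneutrino VEVs, six doublets, and four doublets with one singlet (4D1S), the last two numerically. They found SCPV only with two singlets, and concluded that two are needed for any number of doublets.

Later work has left this conclusion in place. Mohapatra and Nishi [7] proved the no-go result for any number of doublets without singlets, and quote the 4D1S result as established. A two-singlet model with a complex CKM matrix was built in Ref. [8]. Spurion analyses [9,10] give necessary conditions for SCPV, but do not decide whether a stable minimum exists.

Here we show that the conclusion is incorrect, and we replace it with a complete classification. Take $n_u\ge1$ doublets $H_u$, $n_d\ge1$ doublets $H_d$ and $k$ singlets. Let the superpotential be cubic and all parameters real. Call a minimum *non-degenerate* if its only massless scalars are the three would-be Goldstone bosons. We prove the following at tree level.

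**(A)** Parameters giving a non-degenerate, neutral, $CP$-violating electroweak minimum exist if and only if
$$k\ge2,\qquad\text{or}\qquad k=1\ \text{ and }\ n_u+n_d\ge3 .$$
In each of these cases it can be the absolute minimum of the Higgs potential.

**(B)** The 4D1S model has such an absolute minimum in an open region of its parameter space. The region contains an exactly solvable family, in which real Yukawa couplings give arbitrary quark mass matrices and all but two scalars can be arbitrarily heavy.

**(C)** For $k=1$ and any number of doublets, the second lightest neutral scalar at a $CP$-violating minimum satisfies
$$m_2<3\Lambda v,\qquad \Lambda=\max\big(\|\boldsymbol\lambda\|,\ |\kappa|,\ \bar g/\sqrt2\big).$$
Here $\boldsymbol\lambda$ and $\kappa$ are the superpotential couplings, $\|\boldsymbol\lambda\|$ is the largest singular value, and $\bar g^2=g^2+g'^2$. For $k\ge2$ the ratio $m_2/(\Lambda v)$ is unbounded.

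The negative half of (A) is due to Refs. [2,7]. Light scalars are known to accompany radiative SCPV [11], small vacuum phases [12], and SCPV with doublets alone [13]. Result (C) covers large phases and an arbitrarily large singlet VEV, where those arguments give no bound at the weak scale.

Section 2 sets up the method and illustrates it on the known negative cases. Section 3 constructs the vacua, Section 4 proves the mass bound, and Section 5 contains our conclusions.

## 2 The method of bilinears

Define $U_j=H_{uj}$ and $D_i=i\tau_2H_{di}^*$. All doublets $\Phi=(D,U)$ then have the same hypercharge, and $H_{di}\cdot H_{uj}=D_i^\dagger U_j$ in a suitable sign convention. Let $\sigma$ be the diagonal matrix equal to $+1$ on the $D$'s and $-1$ on the $U$'s. The D-terms depend only on the $2\times2$ matrix $T=\sum_a\sigma_a\Phi_a\Phi_a^\dagger$:
$$V_D=\frac{g'^2}{8}({\rm tr}\,T)^2+\frac{g^2}{8}\big[2\,{\rm tr}\,T^2-({\rm tr}\,T)^2\big].\tag{1}$$
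This is a positive definite quadratic form in $T$. We write $v^2=\sum_a|\langle\Phi_a\rangle|^2$ and $c=\cos2\theta_W\in(0,1)$.

As in Ref. [6], the soft terms are general mass matrices and trilinear couplings, and scalars outside the Higgs sector are set to zero. With one singlet, $W=S\,H_d\boldsymbol\lambda H_u+\kappa S^3/3$ and
$$\begin{aligned}V={}&D^\dagger\big(m_D^2+|S|^2\boldsymbol\lambda\boldsymbol\lambda^T\big)D+U^\dagger\big(m_U^2+|S|^2\boldsymbol\lambda^T\boldsymbol\lambda\big)U+m_S^2|S|^2\\&+|w+\kappa S^2|^2+2\,{\rm Re}\big(S\,D^\dagger AU+\tfrac13A_\kappa S^3\big)+V_D,\qquad w=D^\dagger\boldsymbol\lambda U .\end{aligned}\tag{2}$$
This has a $Z_3$ symmetry that multiplies every superfield by $e^{2\pi i/3}$.

Complex VEVs alone do not establish SCPV. We require that no generalized $CP$ transformation preserve both $V$ and the VEVs. Such a transformation is complex conjugation followed by a unitary mixing of superfields with equal gauge charges.

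For $k=1$ there is a simple test. The transformation acts as $S\to e^{i\gamma}S^*$, and invariance of (2) requires
$$e^{3i\gamma}A_\kappa=A_\kappa,\qquad e^{i\gamma}X_D^\dagger AX_U=A,\qquad e^{-2i\gamma}X_D^\dagger\kappa\boldsymbol\lambda X_U=\kappa\boldsymbol\lambda,$$
with $X_D$ and $X_U$ unitary. If $A_\kappa\neq0$ or $\kappa\,{\rm tr}(A\boldsymbol\lambda^T)\ne0$, these imply $e^{3i\gamma}=1$, and an invariant $\langle S\rangle$ has a real cube. Hence $CP$ is broken whenever
$${\rm Im}\langle S\rangle^3\neq0\quad\text{and}\quad\big(A_\kappa,\ \kappa\,{\rm tr}(A\boldsymbol\lambda^T)\big)\ne(0,0).\tag{3}$$

**No singlets** [7]. For the neutral components $z$ of $\Phi$, we have $V=z^\dagger Mz+\bar g^2(z^\dagger\sigma z)^2/8$. The matrix $M$ is real and may include $\mu$ and $B\mu$ terms. A stationary point obeys $(M+\xi\sigma)z=0$ with $\xi=\bar g^2z^\dagger\sigma z/4$. The second variation is
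$$\delta^\dagger(M+\xi\sigma)\delta+\tfrac12\bar g^2({\rm Re}\,z^\dagger\sigma\delta)^2 .$$
Unless $z$ is real up to a phase, $z$ and $z^*$ are independent null vectors of $M+\xi\sigma$. The second variation then vanishes on three real dimensions, only one of which is a Goldstone direction. So the point is degenerate.

**The 2D1S model** [2]. Let $d,u$ be the neutral components, $x_d=|d|^2$, $x_u=|u|^2$, $x_s=|S|^2$ and $J=AS+\lambda\kappa S^{*2}$. The phases enter only through $2\,{\rm Re}(Jd^*u+A_\kappa S^3/3)$. Consider a non-degenerate minimum.

If $du=0$, then $S^3$ must be real. If $du\ne0$, then $J\neq0$ and $Jd^*u<0$. In either case a real $S^3$ lets us make all VEVs real with $Z_3$ and hypercharge transformations.

It remains to exclude $du\ne0$ with $S^3$ not real. There ${\rm Re}\,S^3$ is a free coordinate, and
$$|J|^2=A^2x_s+\lambda^2\kappa^2x_s^2+2A\lambda\kappa\,{\rm Re}\,S^3 .$$
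If $A\lambda\kappa=0$, then $V$ is linear in this coordinate and has no non-degenerate minimum. Otherwise we use $|J|$ as the coordinate. It appears in $V$ as $\zeta|J|^2-2|J|\sqrt{x_dx_u}$, with $\zeta=A_\kappa/(3A\lambda\kappa)$. A minimum needs $\zeta>0$, and eliminating $|J|$ leaves
$$V=(\lambda^2-\zeta^{-1})(x_dx_u-\zeta\kappa^2x_s^2)+\lambda^2x_s(x_d+x_u)+\tfrac18\bar g^2(x_d-x_u)^2+\text{linear terms}.$$
The curvatures along $\delta x_d=\delta x_u$ and along $\delta x_s$ cannot both be positive. This completes the negative half of (A).

To construct absolute minima we must also control the charged directions. Two lemmas do this. The first uses a non-unitary change of basis, in the spirit of Ref. [14].

**Lemma 1.** *Let $M$ be Hermitian, with $M+\xi_*\sigma>0$ for some real $\xi_*$. Then $\det(M+\xi\sigma)$ has real roots, $n_d$ of them below $\xi_*$. Suppose that the largest of these $n_d$ roots, $\xi$, is positive and that the other $n_d-1$ lie below $-c\xi$. Then $\Phi^\dagger M\Phi+V_D$ has a unique absolute minimum up to gauge transformations. It is neutral and non-degenerate, with value $-2\xi^2/\bar g^2$. Its VEVs obey $(M+\xi\sigma)z=0$ and $z^\dagger\sigma z=4\xi/\bar g^2$.*

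*Proof.* The forms $M+\xi_*\sigma$ and $\sigma$ can be diagonalized together by a linear map that preserves $\sigma$, and hence $T$. The mass term becomes $\sum_a\nu_a|\Phi_a|^2$, and the roots are $-\sigma_a\nu_a$. One doublet $\Phi_1$, of type $D$, has $\nu_1=-\xi$. The other $D$'s have $\nu_a>c\xi$, and the $U$'s have $\nu_a>\xi_*>\xi$.

Choose the gauge $\Phi_1=(r,0)$ and set $T_0={\rm diag}(4\xi/\bar g^2,0)$. Expanding (1) about $T_0$ gives the identity
$$\Phi^\dagger M\Phi+V_D=-\frac{2\xi^2}{\bar g^2}+V_D(T-T_0)+\sum_{a\ne1}\Big[(\nu_a+\sigma_a\xi)|\Phi_{a1}|^2+(\nu_a-c\,\sigma_a\xi)|\Phi_{a2}|^2\Big].$$
Every coefficient in the sum is positive, and $V_D(T-T_0)$ fixes $r^2=4\xi/\bar g^2$ with positive curvature. ∎

The second lemma freezes the singlets. Take $W=\lambda\,(S_1H_dLH_u+\sum_a\hat\kappa_aS_a^3/3)$ and define $\mu_a=\lambda S_a$. Scaling the soft trilinears with $\lambda$, we can write
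$$V=\lambda^{-2}P(\mu)+V_0+\lambda^2|D^\dagger LU|^2,\qquad V_0=R(\mu)+\Phi^\dagger M(\mu_1)\Phi+V_D,\tag{4}$$
with $P$, $R$ and $M$ independent of $\lambda$. Here $P$ is $\sum_a\hat\kappa_a^2|\mu_a|^4$ plus quadratic and cubic soft terms, and $R$ is a further cubic soft term. The matrix $M(\mu)$ has diagonal blocks $m_D^2+|\mu|^2LL^T$ and $m_U^2+|\mu|^2L^TL$. Its off-diagonal block is $\hat A\mu+\hat\kappa_1L\mu^{*2}$, where $\hat A=A/\lambda$.

**Lemma 2.** *Assume the following.*

1. *All $\hat\kappa_a\ne0$. The set $\mathcal Z$ of absolute minima of $P$ is finite or a circle, and the Hessian of $P$ transverse to $\mathcal Z$ is positive.*
2. *$M(\mu)+\xi_*\sigma\ge m_*^2>0$ for all $\mu$, with $\xi_*$ and $m_*$ fixed.*
3. *On $\mu\in\mathcal Z$, $V_0$ has finitely many absolute minima up to gauge transformations, all neutral and non-degenerate.*

*Then for small $\lambda$ the absolute minima of $V$ exist and are neutral and non-degenerate. As $\lambda\to0$ they approach minima listed in condition 3.*

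*Proof.* Since $V_D\ge g'^2({\rm tr}\,T)^2/8$, condition 2 gives
$$\Phi^\dagger M\Phi+V_D\ge m_*^2|\Phi|^2-2\xi_*^2/g'^2 .$$
Also, $P$ is quartic while $R$ is cubic. Comparison with a point from condition 3 therefore shows that absolute minima exist, stay bounded, and have $P-P_{\min}=O(\lambda^2)$. Their limit points are minima from condition 3.

Work in unitary gauge near one of these. Let $n$ denote the coordinates of $\mu$ transverse to $\mathcal Z$, and $t$ all remaining coordinates. Then $P-P_{\min}=\frac12n^TH(t)n+O(n^3)$ with $H>0$. Stationarity in $n$ forces $n=\lambda^2\tilde n$ with $\tilde n$ bounded, and the minimum equations become
$$H\tilde n+\partial_nV_0=O(\lambda^2),\qquad\partial_tV_0=O(\lambda^2).$$
At $\lambda=0$ their Jacobian in $(\tilde n,t)$ is block triangular and invertible, so there is a unique nearby solution. It is neutral, because the same argument applies with the charged fields set to zero.

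The Hessian has $nn$ block $\lambda^{-2}H+O(1)$ and a bounded $nt$ block. Its $tt$ block tends to the positive Hessian of condition 3. It is therefore positive for small $\lambda$. ∎

## 3 The minimal SUSY models

### The 4D1S model

In Eq. (2) take $\boldsymbol\lambda=\lambda\mathbf 1$, $m_D^2=m_U^2=m^2\mathbf 1$, $A_\kappa=0$ and
$$A=A_0\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix},\qquad0<\varphi<\frac\pi2 .$$
Choose $0<\kappa<\lambda$ and $s_0,v>0$ with
$$\lambda^2v^2<2\kappa(\lambda-\kappa)s_0^2,\tag{5}$$
and set
$$A_0=2\lambda(\lambda-\kappa)s_0,\qquad m^2=\lambda(\lambda-\kappa)s_0^2-\tfrac12\lambda^2v^2,\qquad m_S^2=-2\kappa^2s_0^2 .\tag{6}$$
This is a special case of the 4D1S potential of Ref. [6]. In the notation used there, $\alpha_{12}=\alpha_{34}$, $\beta_{12}=\beta_{34}$ and $\beta_{14}=-\beta_{32}$.

Define $U_\pm=(U_1\pm iU_2)/\sqrt2$, and $D_\pm$ in the same way. Let $x_\pm=D_\pm^\dagger U_\pm$, $x=x_++x_-$, $N=\sum_a|\Phi_a|^2$ and $s=|S|$. Then
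$$V=(m^2+\lambda^2s^2)N+|\lambda x+\kappa S^2|^2+2A_0\,{\rm Re}\big[S(e^{i\varphi}x_++e^{-i\varphi}x_-)\big]-2\kappa^2s_0^2s^2+V_D .$$
The two pairs of doublets see conjugate trilinear couplings, and $CP$ exchanges the pairs. We now show that the vacuum selects one of them.

Condition (5) is equivalent to $A_0^2<4\lambda^2m^2$. It therefore makes
$$G(s)\equiv m^2+\lambda^2s^2-A_0s=\lambda\kappa s^2+\lambda(\lambda-\kappa)(s-s_0)^2-\tfrac12\lambda^2v^2$$
positive for all $s$. Using $V_D\ge0$ and $N\ge2|x_+|+2|x_-|$, we obtain for all fields, charged ones included,
$$\begin{aligned}V&\ge2G(s)\big(|x_+|+|x_-|\big)+|\lambda x+\kappa S^2|^2-2\kappa^2s_0^2s^2\\&\ge2G(s)|x|+(\lambda|x|-\kappa s^2)^2-2\kappa^2s_0^2s^2\\&=\lambda^2\big(|x|-\tfrac12v^2\big)^2+\kappa^2(s^2-s_0^2)^2+2\lambda(\lambda-\kappa)|x|(s-s_0)^2+V_{\min},\end{aligned}\tag{7}$$
where $V_{\min}=-\lambda^2v^4/4-\kappa^2s_0^4$.

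Equality $V=V_{\min}$ requires the following:

- $s=s_0$ and $|x|=v^2/2$.
- $U_\pm$ equals $D_\pm$ up to a phase. This also gives $T=0$.
- $e^{\pm i\varphi}Sx_\pm\le0$ and $xS^{*2}<0$.
- $|x_+|+|x_-|=|x|$.

If both $x_\pm$ were nonzero, the last two conditions would force $e^{2i\varphi}=1$. So one pair vanishes. The absolute minima are
$$S^3=s_0^3e^{-i\varphi},\qquad U_+=-\frac{S^2}{s_0^2}D_+,\qquad|D_+|^2=\frac{v^2}2,\qquad U_-=D_-=0,\tag{8}$$
together with their $CP$ conjugates. They are neutral. They violate $CP$ by (3), since ${\rm tr}(A\boldsymbol\lambda^T)=2\lambda A_0\cos\varphi\neq0$.

To find the spectrum, let
$$\mathcal A=A_0s_0,\qquad\mathcal K=\lambda\kappa s_0^2,\qquad B=m^2+\lambda^2s_0^2=\mathcal A+\mathcal K-\tfrac12\lambda^2v^2 .$$
The rephasing $S\to e^{-i\varphi/3}S$, $x_\pm\to-e^{-2i\varphi/3}x_\pm$ makes the VEVs real. It turns the phase-dependent terms into
$$|\lambda x-\kappa S^2|^2-2A_0\,{\rm Re}\big[S(x_++e^{-2i\varphi}x_-)\big].$$
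The pair $(D_-,U_-)$ does not mix with the other fields. It gives two doublets with
$$m_\pm^2=B\pm\big|\mathcal Ae^{2i\varphi}+\mathcal K-\tfrac12\lambda^2v^2\big| .$$
Both values are positive, by (5) and the strict triangle inequality.

The remaining fields have the potential of the real 2D1S model at $\tan\beta=1$. Two masses follow directly from (7), and two from the directions $\delta U_+=-\delta D_+$:
$$m_h^2=\lambda^2v^2,\quad m_s^2=4\kappa^2s_0^2+\lambda(\lambda-\kappa)v^2,\quad m_H^2=2B+M_Z^2,\quad m_{H^\pm}^2=2B+M_W^2 .$$
The phases $\alpha$ of $S$ and $\beta$ of $x_+$ have potential $\frac12v^2[\mathcal A(\alpha+\beta)^2+\mathcal K(\beta-2\alpha)^2]$ and norm $s_0^2\alpha^2+v^2\beta^2/4$. Their mass matrix is
$$\begin{pmatrix}v^2(\mathcal A+4\mathcal K)/(2s_0^2)&v(\mathcal A-2\mathcal K)/s_0\\v(\mathcal A-2\mathcal K)/s_0&2(\mathcal A+\mathcal K)\end{pmatrix},$$
with determinant $9v^2\mathcal A\mathcal K/s_0^2>0$. The minimum is thus non-degenerate.

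As $s_0\to\infty$, all masses grow like $s_0$ except $m_h$ and the lighter eigenvalue of this matrix,
$$m_P^2\to9\lambda\kappa v^2\,\frac{\lambda-\kappa}{2\lambda-\kappa}.\tag{9}$$
This state is the familiar $R$-axion of the singlet model [15]. For $\kappa=\lambda/2$ the matrix is diagonal and $m_P^2=\frac32m_h^2$ exactly. With $\lambda=0.72$ this gives $m_h\simeq125$ GeV and $m_P\simeq153$ GeV.

The special relations among the parameters are not needed for SCPV. Since $G(s)\ge C_1(1+s^2)$ for some $C_1>0$, all nearby real parameters satisfy
$$V\ge\tfrac12C_1(1+s^2)N+|w+\kappa S^2|^2-C_2(s^2+s^3).$$
Either $|w|\le\kappa s^2/2$ or $N\ge\kappa s^2/\|\boldsymbol\lambda\|$, so the positive terms dominate at large fields, uniformly in the parameters. The absolute minima therefore stay close to (8) or its conjugate. By the implicit function theorem they remain neutral and non-degenerate, and (3) continues to hold.

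Finally, (8) gives $\langle U_2\rangle=-i\langle U_1\rangle$ and $\langle D_2\rangle=-i\langle D_1\rangle$. With real Yukawa matrices $Y^{u,d}_{1,2}$, the quark masses are, up to overall phases,
$$M_u=\tfrac v2(Y_1^u-iY_2^u),\qquad M_d=\tfrac v2(Y_1^d+iY_2^d).$$
These are arbitrary complex matrices. The $+$ pair has flavor-diagonal neutral couplings, so tree-level flavor change comes only from the $-$ pair, which decouples with $s_0$. This proves (B).

### The 3D1S model

Take $\Phi=(D_1,D_2,U)$ and use (4), in arbitrary mass units, with $L=(1,0)^T$, $\hat\kappa=\epsilon$ and $P=\epsilon^2(|\mu|^2-b)^2$. Choose the soft terms so that
$$M(\mu)=\begin{pmatrix}p-b+|\mu|^2&0&J\\0&b/3-1&\sqrt b\,\mu\\J^*&\sqrt b\,\mu^*&2b+1+|\mu|^2\end{pmatrix},\qquad J=\epsilon(\sqrt b\,\mu+\mu^{*2}),$$
where
$$c<p<1,\qquad b>\frac{27(1+p)}{4(1-p)} .\tag{10}$$
Condition 1 of Lemma 2 holds, with $\mathcal Z$ the circle $\mu=\sqrt b\,e^{i\theta/3}$.

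For condition 2 take $\xi_*=1+3b/2$. The diagonal entries of $M+\xi_*\sigma$ are then at least $b/2+|\mu|^2$, $11b/6$ and $b/2+|\mu|^2$. The off-diagonal terms are controlled by
$$2\sqrt b\,|\mu||D_2||U|\le\tfrac32b|D_2|^2+\tfrac23|\mu|^2|U|^2,\qquad|J|\le\tfrac12\epsilon(b+3|\mu|^2).$$
Hence $M+\xi_*\sigma\ge b/3$ for $0<\epsilon\le2/9$.

On $\mathcal Z$ we have $q\equiv|J|^2=q_0(1+\cos\theta)$ with $q_0=2\epsilon^2b^2$. The equation $\det(M+\xi\sigma)=0$ reads
$$q=q(\xi)=\frac{(p+\xi)(\xi-1)(8b/3+1-\xi)}{b/3-1+\xi}.$$
At $q=0$ the roots below $\xi_*$ are $1$ and $-p<-c$. For small $\epsilon$, Lemma 1 therefore applies at every $\theta$. The minimum over the doublets is $E(q)=-2\xi(q)^2/\bar g^2$, where $\xi(q)$ is the root near 1. Differentiating,
$$E'(q)=-\frac{4\xi}{\bar g^2q'(\xi)},\qquad E''(q)=\frac4{\bar g^2}\,\frac{\xi q''(\xi)-q'(\xi)}{q'(\xi)^3}.$$
At $\xi=1$, using (10),
$$q'=8(1+p),\qquad\frac{q''}{q'}=\frac2{1+p}-\frac{27}{4b}>1 .$$
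So $E'<0$ and $E''>0$ on $[0,2q_0]$ for small $\epsilon$. The third doublet has made the energy convex in $\cos\theta$.

Now choose $R=-q_0E'(q_0)\,b^{-3/2}\,{\rm Re}\,\mu^3$. On $\mathcal Z$, the minimum of $V_0$ over the doublets becomes $E(q)-E'(q_0)(q-q_0)$. Its absolute minima are at $\cos\theta=0$, and they are non-degenerate because $dq/d\theta\ne0$ there. This is condition 3.

By Lemma 2, for small $\lambda$ the absolute minima of $V$ are neutral and non-degenerate, with $\arg S^3$ close to $\pm\pi/2$. Since $A_\kappa\ne0$, they violate $CP$.

If $D_2$ is a slepton doublet, this is the next-to-minimal SUSY model with lepton number violation and no additional superfield. The example is only an existence proof, since $D_2$ carries most of the electroweak VEV.

### The 2D2S model

SCPV with two singlets was found numerically in Refs. [6,8]. For (A) and (C) we need an absolute minimum in which all the extra scalars decouple. In (4) take $L=1$, $\hat A=R=0$, $\hat\kappa_1=1/2$, $\hat\kappa_2=1/3$ and
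$$P=\sum_{a=1,2}\hat\kappa_a^2\big(|\mu_a|^4-\tfrac43{\rm Re}\,\mu_a^3\big)+2\gamma\,{\rm Re}(\mu_1^*\mu_2).$$
At $\gamma=0$ there are nine non-degenerate absolute minima, given by $\mu_1^3=\mu_2^3=1$. A small $\gamma>0$ selects the six with $\arg(\mu_1^*\mu_2)\simeq\pm2\pi/3$. These are related by $Z_3$ and conjugation.

They violate $CP$. Because the $\hat\kappa_a^2$ are distinct, a unitary matrix preserving the quartic terms must be diagonal. The $\gamma$ term then makes its two entries equal, so an invariant vacuum would have $\mu_1^*\mu_2$ real.

Let $j=|\mu_1|^2/2$ at these minima. For any $\xi>0$ set $m_D^2=-9j/5-\xi$ and $m_U^2=3j+\xi$. Condition 2 holds with $\xi_*=\xi+2j$ and $m_*^2=j/5$. On $\mathcal Z$ the two roots in Lemma 1 are $\xi$ and $\xi+24j/5$, so condition 3 holds too. Lemma 2 then gives the required vacuum.

As $\lambda\to0$, the doublet sector becomes that of the minimal SUSY model, with $v^2=13\xi/(3\bar g^2)$ and pseudoscalar mass $m_A^2=26j/5$. The singlet masses are given by the Hessian of $P$ and do not depend on $\xi$. Choosing first $\xi$ and then $\lambda$ small makes $m_2/v$ as large as we wish, while $\Lambda=\bar g/\sqrt2$.

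### Larger Higgs sectors

To the last two models we can add any number of doublets that have only a large positive soft mass. To the 2D2S model we can also add singlets that have only a positive soft mass and a self-coupling, keeping all $\hat\kappa_a^2$ distinct. The hypotheses of both lemmas and the tests of $CP$ violation are unaffected. Exchanging $H_u$ and $H_d$ covers the case $k=1$, $n_d=1$, $n_u\ge2$. This completes the proof of (A), and of the last statement in (C).

## 4 Light scalars in models with one singlet

Consider any neutral $CP$-violating local minimum $\Psi=(z,S)$ of (2), with $z=(d,u)$ and $|z|=v>0$. Define
$$Q(\delta)=\tfrac12\,\frac{d^2}{dt^2}V(\Psi+t\delta)\Big|_{t=0}\ge0 .$$
The neutral masses $m_1^2\le m_2^2\le\dots$ are the eigenvalues of $Q$ relative to $|\delta|^2$, on the real subspace orthogonal to the Goldstone direction $(iz,0)$. It is enough to find a plane in this subspace on which $Q$ is small.

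Using $Z_3$, write $S=se^{i\alpha}$ with $s$ real, of either sign, and $|\alpha|\le\pi/6$. Let $s_I=|{\rm Im}\,S|$.

The first direction is $h=(z,0)$. It gives the standard bound on the lightest Higgs mass [15]:
$$Q(h)=4|w|^2+\tfrac12\bar g^2(|d|^2-|u|^2)^2\equiv m_0^2v^2,\qquad m_0\le\Lambda v,\tag{11}$$
where we used $|w|\le\Lambda|d||u|$. The second direction depends on the size of $s_I$.

**Large $s_I$.** Consider the rotation
$$S\to e^{i\tau}S,\qquad d\to e^{i\tau|u|^2/v^2}d,\qquad u\to e^{-i\tau|d|^2/v^2}u .$$
Its tangent $\chi$ is orthogonal to $h$ and to the Goldstone direction, and $|\chi|^2\ge s^2$. Combine it with $z\to(1+t)z$. The only terms of $V$ that depend on $\tau$ are
$$2\,{\rm Re}\big[(1+t)^2I_1e^{-3i\tau}+I_2e^{3i\tau}\big],\qquad I_1=\kappa S^{*2}w,\quad I_2=\tfrac13A_\kappa S^3 .$$
Stationarity gives ${\rm Im}\,I_1={\rm Im}\,I_2$, and so
$$Q(th+\tau\chi)=m_0^2v^2t^2+12\,t\tau\,{\rm Im}\,I_2-9\tau^2\,{\rm Re}(I_1+I_2).$$
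Write $Q(\chi)=\rho^2s^2$ with $\rho\ge0$. Positivity of $Q$ implies $6|{\rm Im}\,I_2|\le m_0v\rho|s|$.

For $0<|\alpha|\le\pi/6$ we have $|\cot3\alpha|\le\frac13|\cot\alpha|\le|s|/(3s_I)$. Thus $9|{\rm Re}\,I_2|\le m_0v\rho s^2/(2s_I)$, and
$$\rho^2\le9|\kappa w|+\frac{m_0v}{2s_I}\,\rho .\tag{12}$$
The trace of $Q$ on the plane spanned by $h$ and $\chi$ bounds $m_1^2+m_2^2$ from above. For every $s_I>0$ we therefore have
$$m_1^2+m_2^2\le m_0^2+\rho^2\le m_0^2+\Big(3\sqrt{|\kappa w|}+\frac{m_0v}{2s_I}\Big)^2 .\tag{13}$$
If $s_I\ge v/2$, Eq. (12) gives $\rho^2\le\frac92\Lambda^2v^2+\Lambda v\rho$. Then $\rho\le\frac12(1+\sqrt{19})\Lambda v$, and $m_2^2<8.2\,\Lambda^2v^2$.

**Small $s_I$.** Let $s_I<v/2$. We use the direction joining the vacuum to its conjugate, as in Ref. [12]. By a hypercharge transformation, arrange that ${\rm Re}\,z\cdot{\rm Im}\,z=0$ and $\eta\equiv|{\rm Im}\,z|\le v/\sqrt2$. The vector $y={\rm Im}\,\Psi$ is nonzero because $CP$ is broken. The direction $iy$ is orthogonal to the Goldstone direction, and $|y|^2=s_I^2+\eta^2\le3v^2/4$.

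The function $V({\rm Re}\,\Psi+ity)$ is an even polynomial in $t$ of degree at most four, stationary at $t=\pm1$. It therefore equals a constant plus $V_4(iy)(t^2-1)^2$, where $V_4$ is the quartic part of (2). Estimating each term as in (11),
$$Q(iy)=4V_4(iy)\le\Lambda^2(4s_I^4+8s_I^2\eta^2+\eta^4)=\Lambda^2(4|y|^4-3\eta^4).$$
The cosine of the angle between $h$ and $iy$ is $c_0=\eta^2/(v|y|)\le1/\sqrt2$. In terms of it, $Q(iy)/|y|^2\le3(1-c_0^2)\Lambda^2v^2$.

Let $e_1$ and $e_2$ be the unit vectors along $h$ and $iy$. Since $Q\ge0$, for real $a_1,a_2$ we have
$$Q(a_1e_1+a_2e_2)\le(a_1^2+a_2^2)\big[Q(e_1)+Q(e_2)\big],\qquad|a_1e_1+a_2e_2|^2\ge(1-c_0)(a_1^2+a_2^2).$$
The min-max principle then gives
$$m_2^2\le\frac{4-3c_0^2}{1-c_0}\,\Lambda^2v^2\le\frac{5/2}{1-1/\sqrt2}\,\Lambda^2v^2<8.6\,\Lambda^2v^2,$$
because the fraction increases with $c_0$.

In both cases $m_2<3\Lambda v$, which proves (C). For $\Lambda\le0.75$ this means $m_2<392$ GeV, whatever the soft terms.

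The 4D1S solution shows how much room is left. It has $m_0=m_h$ and $|w|=\lambda v^2/2$. By (9), $m_P^2/(9|\kappa w|)\to1$ when first $s_0\to\infty$ and then $\kappa/\lambda\to0$. The coefficient of $\sqrt{|\kappa w|}$ in (13) is therefore optimal.

We do not claim that the constant 3 in (C) is optimal. Taking $\lambda=\Lambda$ and $\kappa=(2-\sqrt2)\lambda$ in (9) shows that it cannot be lowered below $3(\sqrt2-1)\simeq1.24$.

## 5 Conclusions

For a cubic superpotential, the possibilities for SCPV at a non-degenerate tree-level minimum are as follows.

| Singlets | Two doublets | Three or more doublets |
|---|---|---|
| none | impossible | impossible [7] |
| one | impossible [2] | possible, with $m_2<3\Lambda v$ |
| two or more | possible; extra scalars can decouple | possible; extra scalars can decouple |

The smallest Higgs sectors are thus 3D1S and 2D2S. If the doublets come in pairs, they are 4D1S and 2D2S. The two-singlet requirement of Ref. [6] does not hold for the existence of SCPV, even when the singlet VEV is far above the weak scale. It does hold if one also demands that the Higgs sector reduce to that of the standard model at low energy. With a single singlet, a second neutral scalar always remains at the weak scale.

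All these statements concern the tree-level Higgs potential. We have not studied radiative corrections or directions with squark or charged singlet-slepton VEVs. The solvable 4D1S family has $\tan\beta=1$, and it does not by itself suppress electric dipole moments or $\bar\theta$. It does show that one singlet and one extra pair of doublets can give a stable $CP$-violating vacuum with the observed CKM matrix and suppressed tree-level flavor change.
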